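# Principal bundles on non-archimedean Reinhardt domains

Claude

*Autonomous unpublished manuscript*

Let $K$ be a field which is complete for a nontrivial nonarchimedean absolute value, and let $G$ be a split reductive group. Among the most basic analytic spaces over $K$ are the convex Reinhardt domains, which are cut out of affine space by inequalities between absolute values of monomials. They include polydiscs, polyannuli, analytic tori and the polytopal domains of tropical geometry, and the Robba rings in several variables are built from them. Over the complex numbers, Grauert's theorem [Gra] reduces the classification of $G$-bundles on such domains to topology. The algebraic counterpart is Serre's problem. It was solved by Quillen [Qui] and Suslin, extended to toric varieties by Gubeladze [Gub], and extended to principal bundles on affine space by Raghunathan [Rag].

The results over $K$ that we know of concern vector bundles. Lazard [Laz] treated the open disc and found that the answer depends on whether $K$ is spherically complete. Open polydiscs are the subject of work of Gruson [Gru] and Bartenwerfer [Bar], and line bundles on monomially convex sets were studied by van der Put [Put]. We claim no novelty for these cases. Lütkebohmert [Lut] showed that vector bundles on the closed unit polydisc and on products of unit circles are trivial. Wang [Wan] extended this to sufficiently thin polyannuli and pointed out the lack of such a theorem for arbitrary ones. Related questions on homotopy invariance are raised in [KST] and [Sig].

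Two difficulties arise for general groups and domains. A polytopal domain is usually not a product, and its reduction is reducible and singular, so one cannot simply lift an algebraic theorem from the residue field. Moreover, the complex proof of Runge's theorem for maps into a Lie group divides a homotopy into short steps, which is impossible in an ultrametric setting. Elementary matrices are no substitute, since they do not even generate $SL_2(K[x,y])$ ([Coh]).

In this paper we solve Serre's problem for $G$-bundles on all convex Reinhardt domains. A trivial bundle must be trivial at the monomial points, which make up the skeleton. This condition is automatic for $GL_n$, $SL_n$ and $Sp_{2n}$, and it holds for every locally trivial bundle. We show that it is sufficient if the domain is affinoid, if $G$ is simply connected, or if the domain is open and $K$ is spherically complete. In general the only further obstruction comes from line bundles (Thm. 5.3). The key is a Runge theorem: for $G$ simply connected, every analytic map from a polytopal domain to $G$ is a limit of algebraic maps (Thm. 3.3).

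As an application, generically trivial $G$-torsors over the Robba ring in several variables over a spherically complete field are trivial. In particular, finitely generated projective modules over that ring are free. We also show that on an open polydisc the condition on the skeleton follows from triviality at the origin, provided the residue characteristic does not divide the order of the Weyl group. For such $p$, and $G$ simply connected, every $G$-bundle on an open polydisc over a $p$-adic field is therefore trivial (Cor. 6.4).

The main algebraic input is the version of Horrocks' theorem due to Česnavičius and Fedorov [CF]. The last section also uses the theorem of Raghunathan and Ramanathan [RR]. Our induction through the field of rational functions in one variable, and our way of clearing denominators, are adapted from [Qui]. Extending an analytic bundle to a relative projective line follows [Lut].

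## 1. Reinhardt domains

This section introduces the domains and two ways of decomposing them. We work with Berkovich spaces, and affinoid algebras need not be strict. Every affinoid space that occurs is a domain in a smooth variety. Its algebra is therefore complete for the supremum norm ([Ber] 2.1.4), and we always use this norm.

Let $M$ be a monoid isomorphic to $\mathbb N^a\times\mathbb Z^b$, of rank $d=a+b$. We write $x^m$ for the monomials of $K[M]$ and put
$$\Sigma_M:=\mathrm{Hom}(M,(\mathbb R_{\ge0},\cdot))=\mathbb R_{\ge0}^a\times\mathbb R_{>0}^b .$$
A point of $\Sigma_M$ is *positive* if all its coordinates are. The map $\tau:(\mathrm{Spec}\,K[M])^{an}\to\Sigma_M$ sends $y$ to $m\mapsto|x^m(y)|$. It has the section $u\mapsto\eta_u$ given by $|\sum a_mx^m|_u:=\max|a_m|u(m)$.

**Definition:**

*1. A polytope is a nonempty compact subset $P\subseteq\Sigma_M$ defined by finitely many inequalities $u(m_i)\le c_i$, with $m_i\in M$ and $c_i>0$. We put $X_P:=\tau^{-1}(P)$.*

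*2. Let $\Delta$ be the union of an increasing sequence of polytopes $P_n\subseteq\Sigma_M$, such that each point of $\Delta$ has a neighbourhood in $\Delta$ contained in some $P_n$. Then $X_\Delta:=\tau^{-1}(\Delta)$ is a convex Reinhardt domain. It is called open if $\Delta$ is open in $\Sigma_M$. Its skeleton is the set of $\eta_u$ with $u\in\Delta$ positive.*

Any nonempty open $\Delta$ qualifies if it is stable under decreasing the first $a$ coordinates and its positive part is convex in logarithmic coordinates. Indeed, one can take for $P_n$ the hulls, under these two operations, of larger and larger finite sets of points with rational logarithms.

A polytope $P$ is stable under decreasing the first $a$ coordinates, and its positive part is logarithmically convex. If we replace the vanishing coordinates of $u\in P$ by a small $\delta>0$, then the point stays in $P$ and the nonzero values $u(m)$ do not change. Hence $P$ is connected, and
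$$\|x^m\|_P:=\max_{u\in P}u(m)$$
is nonzero and is attained at a positive point. The space $X_P$ is a Weierstrass domain in a product of closed discs and annuli, so $K[M]$ is dense in its algebra $K\langle P\rangle$. Thus $K\langle P\rangle$ consists of the series $\sum_{m\in M}a_mx^m$ with $|a_m|\|x^m\|_P\to0$, and the norm is $\max|a_m|\|x^m\|_P$.

**Lemma 1.1:**

*Every unit of $K\langle P\rangle$ has the form $cx^n(1+e)$ with $c\in K^\times$, $\pm n\in M$ and $\|e\|_P<1$.*

Proof: For positive $u\in P$, call $m$ dominant for $f=\sum a_mx^m\neq0$ if $|a_m|u(m)=|f|_u$. With respect to the lexicographic order, the largest dominant exponent is additive under multiplication, and so is the smallest. A unit $f$ therefore has exactly one dominant exponent $n$, and $-n$ is dominant for $f^{-1}$. This exponent is locally constant in $u$, hence constant. Write $f=a_nx^n(1+e)$. Each term of $e$ has absolute value $<1$ at every positive point, hence has norm $<1$. Since the terms tend to zero, $\|e\|_P<1$. ∎

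We say that contractive homomorphisms of Banach algebras $B_1\to B_0\leftarrow B_2$ *split* $B_0$ if every $b\in B_0$ is the sum of the images of elements $b_i\in B_i$ with $\|b_i\|\le\|b\|$. It suffices to check this on a dense subspace.

A polytope is a *cylinder* if it has one of the forms
$$P'\times[0,\rho]\subseteq\Sigma_{M'\oplus\mathbb N}\qquad\text{or}\qquad P'\times\{\rho\}\subseteq\Sigma_{M'\oplus\mathbb Z},$$
with $P'\subseteq\Sigma_{M'}$ a polytope and $\rho>0$.

A *cut* of $P$ is given by $0\ne m\in M$ and $c>0$ such that $P_0:=\{u\in P:u(m)=c\}$ is nonempty. We let $P_-$ and $P_+$ be the parts of $P$ where $u(m)\le c$ and $u(m)\ge c$, respectively. The monoid $M+\mathbb Zm$ is obtained from $M$ by inverting the coordinates which occur in $m$. We regard $P_-$ as a polytope for $M$, and $P_0$ and $P_+$ as polytopes for $M+\mathbb Zm$. By Tate's theorem, $K\langle P\rangle$ is the fibre product of $K\langle P_-\rangle$ and $K\langle P_+\rangle$ over $K\langle P_0\rangle$.

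**Lemma 1.2:**

*For any cut, $P_0$ is a cylinder, and $K\langle P_-\rangle$ and $K\langle P_+\rangle$ split $K\langle P_0\rangle$.*

Proof: Write $m=jm_0$ with $j\geq1$ and $m_0$ primitive. Then $M+\mathbb Zm=M'\oplus\mathbb Zm_0$ for a monoid $M'$ of the same type, and $P_0=P'\times\{c^{1/j}\}$.

For the second assertion let $n\in M+\mathbb Zm$, and suppose that $\|x^n\|_{P_+}>\|x^n\|_{P_0}$. The first norm is attained at a positive $u\in P_+$. For any positive $v\in P_-$ the logarithmic segment from $v$ to $u$ meets $P_0$, which forces $v(n)\le\|x^n\|_{P_0}$. Since $P_-$ is stable under decreasing the first $a$ coordinates, it follows that $n\in M$ and $\|x^n\|_{P_-}=\|x^n\|_{P_0}$. So every monomial extends, with the same norm, to one of the two sides. ∎

Now let $P$ be a cylinder with last coordinate $t$. Then $X_P=X'\times D$, where $X':=X_{P'}$ and $D$ is the disc $|t|\le\rho$ or the circle $|t|=\rho$. Let $K'$ be the completion of $K(t)$ for the Gauss norm $|\ |_\rho$.

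Fix a dense subfield $k\subseteq K$. Put $R:=k[t]$ in the case of the disc and $R:=k[t,t^{-1}]$ in the case of the circle. Let $\mathcal P$ be the multiplicative set of monic polynomials in $k[t]$ all of whose zeros lie in $D$, and put $\Lambda:=R[\mathcal P^{-1}]$. For $f\in\mathcal P$ we define
$$V_f:=\{y\in\mathbb P^1:|f(y)|\ge|f|_\rho\},\qquad D_f:=D\cap V_f .$$
On $D_f$ we have $|f|=|f|_\rho$. If $f\ne1$, then $V_f$ is an affinoid containing $\infty$, and $D\cup V_f=\mathbb P^1$.

**Lemma 1.3:**

*i. $\Lambda$ is dense in $K'$.*

*ii. The maps $\mathcal O(X'\times D_f)\to K'\langle P'\rangle$ are isometric, and the union of their images is dense.*

*iii. If $f\ne1$, then $\mathcal O(X'\times D)$ and $\mathcal O(X'\times V_f)$ split $\mathcal O(X'\times D_f)$.*

Proof: i. The closure of $\Lambda$ contains $\mathcal O(D)$. A nonzero polynomial over $K$ is the product of a unit of $\mathcal O(D)$ and a monic $F\in K[t]$, of degree $n$ say, with all zeros in $D$. The condition on $F$ says that $|F|_\rho=\rho^n$ and, for the circle, also that $|F(0)|=\rho^n$. It is an open condition, so $F$ is a limit of elements of $\mathcal P$. Hence the closure of $\Lambda$ contains $K(t)$.

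ii. The fractions $q/f^j$ with $q\in K[M]$ are dense in $\mathcal O(X'\times D_f)$. Such a fraction has norm $\|q\|_P/|f|_\rho^j$ in both algebras. The density follows from i.

iii. Put $F:=f^j$, of degree $n$. We can write $q=q_1F+r$, where $r\in K[M'][t]$ has degree $<n$ in $t$ and $\|q_1F\|_P,\|r\|_P\le\|q\|_P$. To see this, lower the top degree of $q$ by means of the leading term of $F$. For the circle, also raise the bottom degree by means of the constant term. No step increases the norm, because these terms have norm $|F|_\rho$.

On $X'\times V_f$, with $\mu:=\max(1,|t|/\rho)$, we have $|r|\le\|r\|_P\,\mu^n$ and $|F|\ge|F|_\rho\,\mu^n$. Thus $q/F=q_1+r/F$ is a decomposition of the required kind. ∎

## 2. Bundles and approximation

Here we fix our conventions on bundles and prove three approximation lemmas.

A *$G$-bundle* on an analytic space is an exact tensor functor from representations of $G$ to vector bundles. On an affinoid space with algebra $A$ this is the same as a $G$-torsor over $\mathrm{Spec}\,A$, by Kiehl's theorem and Tannakian duality. In particular it is a smooth affine $A$-scheme. Bundles can be glued along finite affinoid coverings. By GAGA ([Poi], Annexe A), bundles on the analytic projective line over $A$, as well as their sections, are algebraic.

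A $G$-bundle on $X_\Delta$ is *trivial along the skeleton* if it has a point over the completed residue field $\mathcal H(\eta_u)$ for every positive $u\in\Delta$.

**Theorem 2.1:** (Česnavičius, Fedorov)

*Let $B$ be any commutative ring. A $G$-torsor on $\mathbb P^1_B$ which is trivial along the section $\infty$ is trivial on $\mathbb A^1_B$.*

Proof: [CF] Thm. 4.2, which holds for all totally isotropic reductive groups. ∎

We regard $G$ as a group over $\mathbb Z$ and fix a closed embedding $G\subseteq SL_N$. For a Banach algebra $B$ and $0<\epsilon<1$ put
$$G_\epsilon(B):=\{g\in G(B):\|g-1\|\le\epsilon\}.$$
These open subgroups form a basis of neighbourhoods of $1$. The following is a form of Cartan's lemma.

**Lemma 2.2:**

*If $B_1$ and $B_2$ split $B_0$, then every element of $G_\epsilon(B_0)$ is a product $g_1g_2$ with $g_i\in G_\epsilon(B_i)$.*

Proof: Let $B^{\le\epsilon}$ denote the ball of radius $\epsilon$ in $B$. Since $G$ is smooth and $B$ is complete, there is a functorial isomorphism
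$$G_\epsilon(B)/G_{\epsilon^2}(B)\cong\mathrm{Lie}(G)\otimes_{\mathbb Z}B^{\le\epsilon}/B^{\le\epsilon^2}.$$
Hence $g\in G_\epsilon(B_0)$ can be written as $\alpha g'\beta$ with $\alpha\in G_\epsilon(B_1)$, $\beta\in G_\epsilon(B_2)$ and $g'\in G_{\epsilon^2}(B_0)$. Repeat this with $g'$ and pass to the limit. ∎

The next lemma is Newton's method, as in [Elk].

**Lemma 2.3:**

*Let $(B_j)$ be a directed system of Banach algebras with initial term $B_0$ and contractive transition maps. Suppose given compatible maps to a Banach algebra $B$ whose images have dense union, and such that $\|b\|_B=\inf_j\|b\|_{B_j}$ for every $b$ in the system. Then a smooth affine $B_0$-scheme with a point over $B$ has a point over some $B_j$.*

Proof: Let the scheme be defined by a column $F$ of polynomials in variables $y$, generating the ideal $J$. By smoothness the conormal sequence splits. So there is a polynomial matrix $Q$ with $F\equiv(\partial F/\partial y)QF$ modulo $J^2$. Put $y':=y-Q(y)F(y)$. Then the entries of $F(y')$ lie in $J^2$.

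Choose $c\geq1$ larger than the norm of the given point. There is a $C\ge1$, independent of $j$, such that
$$\|y'-y\|\le C\|F(y)\|,\qquad\|F(y')\|\le C\|F(y)\|^2$$
for all $y$ over $B_j$ with $\|y\|\le c$. By our assumptions there is such a $y$, for some $j$, with $\|F(y)\|<1/C$. The iteration $y\mapsto y'$ then converges to a point over $B_j$. ∎

For any ring $B$ we define the subgroup
$$G(B)^0:=\{\gamma(1):\gamma\in G(B[z]),\ \gamma(0)=1\}\subseteq G(B).$$
The substitution in the following proof comes from [Qui].

**Lemma 2.4:**

*Let $B_0$ be a subring of a Banach algebra $B$. Let $S\subseteq B_0$ be a multiplicative set of units of $B$ whose inverses lie in the closure of $B_0$. Then $G(B_0[S^{-1}])^0$ lies in the closure of $G(B_0)^0$ in $G(B)$.*

Proof: Let $\gamma\in G(B_0[S^{-1}][z])$ with $\gamma(0)=1$, and let $s\in S$ be a common denominator of its coefficients. For every $b\in B_0$ we have $\gamma(sbz)\in G(B_0[z])$, so $\gamma(sb)\in G(B_0)^0$. Now let $b$ tend to $s^{-1}$. ∎

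## 3. The Runge theorem

Throughout this section $G$ is semisimple and simply connected. We say that a polytope $P\subseteq\Sigma_M$ has the *Runge property* if $G(k[M])^0$ is dense in $G(K\langle P\rangle)$ for every complete field $K$ and every dense subfield $k$. Allowing $k\neq K$ is what makes the induction work.

**Proposition 3.1:**

*If $P'$ has the Runge property, then so does every cylinder $P$ over $P'$.*

Proof: We use the notation of Lemma 1.3 and put $A_0:=k[M']$ and $A:=K\langle P'\rangle$. Then $k[M]=A_0\otimes R$, where tensor products are taken over $k$. Let $\Gamma$ be the closure of $G(k[M])^0$ in $G(K\langle P\rangle)$. Given $g\in G(K\langle P\rangle)$ and $0<\epsilon<1$, we must show that $g\in\Gamma\cdot G_\epsilon(K\langle P\rangle)$.

1\. We first approximate $g$ by a map which has poles. The Runge property of $P'$, for the pair $k(t)\subseteq K'$, says that $G(k(t)[M'])^0$ is dense in $G(K'\langle P'\rangle)$. By Lemmas 1.3.i and 2.4, so is $G(\Lambda[M'])^0$. Using Lemma 1.3.ii we find $f\in\mathcal P$ and
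$$\gamma\in G(A_0[z]\otimes R[1/f]),\qquad\gamma(0)=1,$$
such that $h:=\gamma(1)$ satisfies $g^{-1}h\in G_\epsilon(\mathcal O(X'\times D_f))$.

If $f=1$ we are done. Otherwise Lemmas 1.3.iii and 2.2 give
$$g^{-1}h=\alpha\beta^{-1},\qquad\alpha\in G_\epsilon(\mathcal O(X'\times D)),\quad\beta\in G_\epsilon(\mathcal O(X'\times V_f)).$$
Multiplying both on the right by $\beta(\infty)^{-1}\in G_\epsilon(A)$, we may assume that $\beta(\infty)=1$. Put $\theta:=g\alpha$, so that $\theta=h\beta$ on $X'\times D_f$. It remains to prove that $\theta\in\Gamma$.

2\. Next we show that $\theta$ is algebraic in $t$. The curves $U_1:=\mathrm{Spec}\,R$ and $U_2:=\mathbb P^1\setminus\{f=0\}$ cover $\mathbb P^1_k$, and their analytifications over $K$ contain $D$ and $V_f$, respectively. Use $h$ to glue the trivial bundles of rank $N$ on $U_1$ and $U_2$ to a vector bundle $\mathcal V$ on $\mathbb P^1_{A_0}$.

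The columns of the pair $(\theta,\beta)$ are analytic sections of $\mathcal V_A$. By GAGA they are algebraic. So $\theta$ has entries in $A\otimes R$, and $\beta$ has entries in $A\otimes\mathcal O(U_2)$. Both rings embed into $K'\langle P'\rangle$, so both matrices satisfy the equations of $G$ over these rings. In particular they have determinant $1$, and $\mathcal V_A$ is trivial.

3\. We now descend $\theta$ to a localization of $A_0$. Let $\Omega\subseteq\mathrm{Spec}\,A_0$ be the set of points over which $\mathcal V(-1)$ has no cohomology. It is open by semicontinuity. For any $A_0$-algebra $B$ whose spectrum maps into $\Omega$, evaluation at $\infty$ is a bijection
$$H^0(\mathbb P^1_B,\mathcal V_B)\longrightarrow B^N.$$
By step 2, $\mathrm{Spec}\,A$ maps into $\Omega$. The ideal of the complement of $\Omega$ therefore generates the unit ideal of $A$. Since $A_0$ is dense in $A$, this ideal contains an element $s$ which is a unit of $A$.

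Put $B:=A_0[1/s]\subseteq A$. Our $N$ sections are the unique ones whose values at $\infty$ form the standard basis, so they are defined over $B$. This means that
$$\theta\in G(B\otimes R),\qquad\beta\in G(B\otimes\mathcal O(U_2)).$$

4\. Finally we remove the denominator $s$. Use $\gamma$ to glue the trivial $G$-torsors on $U_1$ and $U_2$ to a torsor on the projective line over $A_0[z]$. It is trivial along $\infty$, and hence on the affine line by Thm. 2.1. Thus
$$\gamma=\tilde\theta\tilde\beta^{-1},\qquad\tilde\theta\in G(A_0[z]\otimes R),\quad\tilde\beta\in G(A_0[z][t,1/f]).$$
At $z=0$ the two factors agree, and so they come from an element of $G(A_0[t])$. Multiplying both on the right by its inverse, we may assume that both are $1$ at $z=0$. Then $\theta_1:=\tilde\theta|_{z=1}$ lies in $G(k[M])^0$.

Put $\beta_1:=\tilde\beta|_{z=1}$. From $\theta\beta^{-1}=h=\theta_1\beta_1^{-1}$ we see that
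$$\omega:=\theta_1^{-1}\theta=\beta_1^{-1}\beta$$
lies in $G(B[t])$. The path $\omega(zt)\omega(0)^{-1}$ shows that $\omega(t)\omega(0)^{-1}\in G(B[t])^0$. By Lemma 2.4 this element belongs to $\Gamma$. Moreover $\omega(0)\in G(A)$ belongs to $\Gamma$ by the Runge property of $P'$. Hence $\theta=\theta_1\omega\in\Gamma$. ∎

**Lemma 3.2:**

*Given a cut, suppose that $P$ and $P_0$ have the Runge property. Then so do $P_-$ and $P_+$.*

Proof: Let $g$ be a point of $G$ over $K\langle P_-\rangle$ or over $K\langle P_+\rangle$, and let $0<\epsilon<1$. Choose $h\in G(k[M+\mathbb Zm])^0$ with $h^{-1}g\in G_\epsilon(K\langle P_0\rangle)$. Note that $h$ is defined on $X_{P_+}$. By Lemmas 1.2 and 2.2 we may factor $h^{-1}g$, in either order, into elements $\alpha_\pm\in G_\epsilon(K\langle P_\pm\rangle)$.

In the first case write $h^{-1}g=\alpha_+\alpha_-^{-1}$. Then $g\alpha_-$ and $h\alpha_+$ glue to some $g'\in G(K\langle P\rangle)$, and $g=g'\alpha_-^{-1}$ on $X_{P_-}$.

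In the second case write $h^{-1}g=\alpha_-\alpha_+^{-1}$. Then $\alpha_-$ and $h^{-1}g\alpha_+$ glue to some $g'\in G(K\langle P\rangle)$, and $g=hg'\alpha_+^{-1}$ on $X_{P_+}$.

In both cases $g'$ is a limit of elements of $G(k[M])^0$, and $\epsilon$ was arbitrary. ∎

**Theorem 3.3:**

*Let $G$ be split, semisimple and simply connected, let $P\subseteq\Sigma_M$ be any polytope, and let $k\subseteq K$ be a dense subfield. Then $G(k[M])^0$, and a fortiori $G(k[M])$, is dense in $G(K\langle P\rangle)$.*

Proof: We argue by induction on the rank $d$. The group $G(K)$ is generated by its root subgroups ([Ste] §3), and the $k$-points of a root subgroup lie in $G(k)^0$. This settles the case $d=0$.

Let $d>0$. By Prop. 3.1 and induction, all cylinders of rank $d$ have the Runge property. In view of Lemmas 1.2 and 3.2, the property is therefore inherited by both halves of any cut.

Now $P$ is contained in a cylinder $[0,\rho]^d\subseteq\Sigma_{\mathbb N^d}$, and it is obtained from this cylinder by finitely many cuts. First impose small positive lower bounds on the last $b$ coordinates. Then impose the inequalities defining $P$ one at a time. By connectedness, an inequality which does not give a cut is redundant. ∎

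## 4. Bundles on affinoid domains

We return to an arbitrary split reductive group $G$ and show that bundles on $X_P$ are controlled by the skeleton.

**Lemma 4.1:**

*Let $P$ be a cylinder. A $G$-bundle $E$ on $X_P$ which becomes trivial over $K'\langle P'\rangle$ is trivial.*

Proof: Take $k=K$. By Lemmas 1.3.ii and 2.3, $E$ is trivial on $X'\times D_f$ for some $f\in\mathcal P$. We may assume that $f\ne1$. Glue $E$ to the trivial bundle on $X'\times V_f$. By GAGA the result is a torsor on the projective line over $K\langle P'\rangle$, and it is trivial along $\infty$. By Thm. 2.1 it is trivial on the affine line, hence on $X'\times D$. ∎

Consider the following condition on $G$.

(∗) For every complete field $K$ and every cut, each element of $G(K\langle P_0\rangle)$ is a product $g_+g_-$ with $g_\pm\in G(K\langle P_\pm\rangle)$.

**Proposition 4.2:**

*If $G$ satisfies (∗), then every $G$-bundle $E$ on $X_P$ which is trivial along the skeleton is trivial.*

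Proof: We use induction on $d$, for all fields at once. The case $d=0$ is clear.

Suppose first that $P$ is a cylinder. For positive $u'\in P'$, the point $\eta_{u'}$ over $K'$ lies above the point $\eta_{(u',\rho)}$ of $X_P$. So $E$ is trivial over $K'\langle P'\rangle$ by induction, and Lemma 4.1 applies.

For general $P$ we claim that every $u\in P$ has a neighbourhood in $P$ over which $E$ is trivial. Let $J$ be the set of indices $j$ with $u_j=0$. For small $\delta>0$ the cylinder
$$Q:=\prod_{j\in J}[0,\delta]\times\prod_{j\notin J}\{u_j\}$$
is contained in $P$, and $E$ is trivial on $X_Q$. For $\lambda>1$ let $Q_\lambda$ be the set of $v\in P$ with $v_j\le\delta$ for $j\in J$ and $\lambda^{-1}u_j\le v_j\le\lambda u_j$ for $j\notin J$. These sets are neighbourhoods of $u$ in $P$. They are polytopes for the same monoid as $Q$, and they decrease to $Q$ as $\lambda\to1$. Hence $\|x^m\|_{Q_\lambda}$ decreases to $\|x^m\|_Q$ for each $m$. By Lemma 2.3, $E$ is trivial on some $X_{Q_\lambda}$, which proves the claim.

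By (∗), trivializations on the two halves of a cut can be modified so that they glue. If $E$ were nontrivial, it would therefore be nontrivial on one half of any cut. Bisecting the ranges of the coordinates in turn, we would obtain a decreasing sequence of polytopes, shrinking to a point $u\in P$, over each of which $E$ is nontrivial. This contradicts the claim. ∎

Let $T\subseteq G$ be a split maximal torus. Let $\pi:\tilde G\to G$ be the simply connected covering of the derived group, and put $\tilde T:=\pi^{-1}(T)$.

**Lemma 4.3:**

*For any polytope $P$ the algebra $A=K\langle P\rangle$ satisfies $\mathrm{Pic}(A)=0$ and $G(A)=\pi(\tilde G(A))\,T(A)$.*

Proof: By Lemma 1.1, a unit of $K\langle P_0\rangle$ is the product of a unit of $K\langle P_+\rangle$ and an element $1+e$ with $\|e\|<1$. Lemmas 1.2 and 2.2 then show that $\mathbb G_m$ satisfies (∗). So $\mathrm{Pic}(A)=0$ by Prop. 4.2.

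The multiplication map $\tilde G\times T\to G$ is a torsor under the split torus $\tilde T$. It is therefore surjective on $A$-points. ∎

**Theorem 4.4:**

*For any polytope $P$, every $G$-bundle on $X_P$ which is trivial along the skeleton is trivial.*

Proof: We verify (∗). It holds for $T$ by the previous proof. It holds for $\tilde G$ as well. Indeed, by Thm. 3.3 an element of $\tilde G(K\langle P_0\rangle)$ is the product of an element of $\tilde G(K[M+\mathbb Zm])$ and an element close to $1$. The first factor extends to $X_{P_+}$, and Lemma 2.2 applies to the second.

By Lemma 4.3, an element of $G(K\langle P_0\rangle)$ can now be written as $\pi(g)t_+t_-$, with $t_\pm\in T(K\langle P_\pm\rangle)$. Since $T$ acts on $\tilde G$ by conjugation, this equals $t_+\pi(g')t_-$ for some $g'\in\tilde G(K\langle P_0\rangle)$. It remains to factor $g'$. ∎

## 5. Bundles on general domains

We now pass to the limit over an exhaustion. Let $X=X_\Delta$ with $\Delta=\bigcup P_n$, and put $A_n:=K\langle P_n\rangle$, with norm $\|\ \|_n$.

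Fix a subtorus $T_1\subseteq T$ whose cocharacters, together with the coroots, generate the cocharacter lattice of $T$. We may always take $T_1=T$. We may take $T_1=1$ if $G$ is semisimple and simply connected, and $T_1=\mathrm{diag}(*,1,\dots,1)$ if $G=GL_r$.

**Proposition 5.1:**

*Every $G$-bundle $E$ on $X$ which is trivial along the skeleton is induced from a $T_1$-bundle.*

Proof: Over $A_n$ the quotient $E/T_1$ is an affine scheme of finite type. Its set $Z_n$ of $A_n$-points is the set of reductions of $E$ to $T_1$ over $A_n$. It is closed in a power of $A_n$, so it is a complete metric space, and the restriction maps $Z_{n+1}\to Z_n$ are continuous.

We claim that these maps have dense image. By Thm. 4.4 there is a section $\sigma\in E(A_{n+1})$. The homomorphism $\tilde T\times T_1\to T$ is surjective on cocharacters, so it has a section. Lemma 4.3 therefore gives $G(A_n)=\pi(\tilde G(A_n))\,T_1(A_n)$. Since $\mathrm{Pic}(A_n)=0$, every point of $Z_n$ lifts to $E(A_n)$. It is thus the class of $\sigma\pi(g)$ for some $g\in\tilde G(A_n)$. By Thm. 3.3, $g$ is a limit of elements of $\tilde G(K[M])$, and the claim follows.

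Choose $z_n\in Z_n$ successively, in such a way that the images of $z_n$ and $z_{n+1}$ in $Z_j$ have distance $\le2^{-n}$ for all $j\le n$. The limits in the $Z_j$ form a compatible system of reductions. ∎

For line bundles compare [Gru] and [Put]. We give a short proof of what we need.

**Proposition 5.2:**

*We have $\mathrm{Pic}(X)=0$ if $\Delta=\Sigma_M$, or if $X$ is open and $K$ is spherically complete.*

Proof: After passing to a subsequence we may assume that $P_n$ lies in the interior of $P_{n+1}$. By compactness there is then a $\vartheta_n<1$ such that
$$\|x^m\|_n\le\vartheta_n^{|m|}\,\|x^m\|_{n+1}\qquad\text{for all }m\in M,\tag{1}$$
where $|m|:=\sum|m_i|$.

Given a line bundle, choose generators $e_n$ on $X_{P_n}$ by Lemma 4.3, and write $e_{n+1}=\phi_ne_n$. By Lemma 1.1 we may rescale the $e_n$ successively by global units so that $\phi_n$ has constant term $1$ and $\|\phi_n-1\|_n<1$. We need units $\psi_n\in A_n$ with $\psi_n=\phi_n\psi_{n+1}$, for then the $\psi_ne_n$ glue to a generator.

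If $\Delta=\Sigma_M$, we may arrange that $\vartheta_n\le1/2$. Then $\psi_n:=\prod_{j\ge n}\phi_j$ converges.

Suppose that $K$ is spherically complete. By the Hahn–Banach theorem [Ing], the limit of convergent sequences extends to a linear form $\mathrm{LIM}$ of norm $1$ on bounded sequences in $K$. Let $c_j$ be the constant term of $\phi_1\cdots\phi_j$, which has absolute value $1$. For $j\geq n$ put
$$F_{n,j}:=c_j^{-1}\phi_n\cdots\phi_j\in A_n,$$
an element of norm $1$. Let $\psi_n$ be the formal series obtained by applying $\mathrm{LIM}_j$ to each coefficient of $F_{n,j}$.

By (1), $\psi_{n+1}$ converges in $A_n$. Its nonconstant part has norm $\le\vartheta_n$ there, and its constant term has absolute value $\le1$. Each coefficient of $F_{n,j}=\phi_nF_{n+1,j}$ is given by a sum which converges uniformly in $j$. Hence $\psi_n=\phi_n\psi_{n+1}$, and in particular $\psi_n\in A_n$.

Finally, $\psi_1=\phi_1\cdots\phi_n\psi_{n+1}$ has constant term $1$, so $\|\psi_{n+1}\|_1\ge1$. The constant term of $\psi_{n+1}$ must therefore have absolute value $1$. Thus $\psi_{n+1}$ and $\psi_n$ are units in $A_n$. ∎

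Together, Thm. 4.4 and Props. 5.1 and 5.2 prove our main result.

**Theorem 5.3:**

*Let $G$ be split reductive, and let $E$ be a $G$-bundle on a convex Reinhardt domain $X$ which is trivial along the skeleton. Then $E$ is induced from a $T_1$-bundle. It is trivial in each of the following cases:*

*i. $X=X_P$ for a polytope $P$;*

*ii. $G$ is semisimple and simply connected;*

*iii. $X$ is open and $K$ is spherically complete;*

*iv. $X=(\mathbb A^a\times\mathbb G_m^b)^{an}$.*

*In particular, every vector bundle of positive rank on $X$ is the direct sum of its determinant and a trivial bundle.*

The Robba ring in $d$ variables is $\mathcal R:=\bigcup_{\rho<1}\mathcal O(X_{(\rho,1)^d})$.

**Corollary 5.4:**

*i. In each of the four cases of Thm. 5.3, a generically trivial $G$-torsor over $\mathrm{Spec}\,\mathcal O(X)$ is trivial.*

*ii. Let $K$ be spherically complete. Then every generically trivial $G$-torsor over $\mathcal R$ is trivial, and every finitely generated projective $\mathcal R$-module is free.*

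Proof: i. For positive $u\in\Delta$, $|\ |_u$ is a multiplicative norm on $\mathcal O(X)$. So the field of fractions of $\mathcal O(X)$ embeds into $\mathcal H(\eta_u)$, and the associated bundle is trivial along the skeleton. Since the torsor is affine, a trivialization of this bundle is a point over $\varprojlim A_n=\mathcal O(X)$.

ii. The torsor and its generic trivialization descend to $\mathcal O(X_{(\rho,1)^d})$ for some $\rho$, so i applies. For the last assertion take $G=GL_r$. ∎

## 6. Polydiscs and affine spaces

In this section we remove the condition on the skeleton for open domains which contain the origin. Let $W$ be the Weyl group of $G$, and let $w$ be its order. We assume that the residue characteristic $p$ of $K$ is zero or does not divide $w$. For a torus the condition on the skeleton is automatic, so we may suppose that $W\ne1$. Then $w$ is even.

Let $N_G\subseteq G$ be the normalizer of $T$, and let $\tilde W\subseteq N_G$ be the finite subgroup of Tits [Tit]. It maps onto $W$ and meets $T$ inside $T[2]$. Put $H:=T[2w]\,\tilde W$. This is a finite étale $K$-group whose order is invertible in the residue field. The following lemma is a special case of results of Chernousov, Gille and Reichstein [CGR].

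**Lemma 6.1:**

*Every $G$-torsor over a field $F\supseteq K$ is induced from an $H$-torsor.*

Proof: The automorphism group of the torsor has a maximal torus, so the torsor is induced from an $N_G$-torsor $Y$. Let $T'$ be the twist of $T$ by $Y$. It is split by a Galois extension of degree dividing $w$, so $H^1(F,T')$ is killed by $w$.

The quotient $Y/(T[2]\tilde W)$ is a torsor under $T'/T'[2]$. The quotient $Y/H$ is its image under $T'/T'[2]\to T'/T'[2w]$. This map can be identified with multiplication by $w$ on $T'$. Hence $Y/H$ has an $F$-point. ∎

The theorem of [RR] states that, for a connected reductive group over a field $L$, a torsor on $\mathbb A^1_L$ which becomes trivial over the separable closure of $L$ is pulled back from $L$. To apply it we extend a bundle from a disc to the affine line by means of a Kummer covering, in the manner of [Kat].

**Proposition 6.2:**

*Let $E$ be a $G$-bundle on the closed disc of radius $\rho'$ over $K$ whose fibre at $0$ is trivial. Then $E$ is trivial on the closed disc of any radius $\rho<\rho'$.*

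Proof: The torsor and its point at $0$ are defined over a closed subfield which has a countable dense subfield. So we may assume that $|K^\times|$ is countable. Choose $\sigma\in(\rho,\rho')$ such that no positive power of $\sigma$ lies in $|K^\times|$. Let $D$ be the disc $|t|\le\sigma$, and let $D'$ be the disc $|t|\ge\sigma$ in $\mathbb P^1$.

Then $F:=\mathcal O(D\cap D')$ is a complete field with the same residue field as $K$. Its nonzero elements have the form $ct^i(1+e)$ with $c\in K^\times$ and $|e|<1$. It follows that every finite tamely ramified extension of $F$ lies in a field
$$F':=LF(t^{1/n}),$$
where $n$ is invertible in the residue field and $L/K$ is finite Galois and contains the $n$-th roots of unity. The Galois group of $F'/F$ equals that of the étale covering $L[t^{\pm1/n}]$ of $K[t^{\pm1}]$.

By Lemma 6.1, $E_F$ is induced from an $H$-torsor. This torsor is split by a tamely ramified extension. So, for suitable $n$ and $L$, it is given by a cocycle on $\mathrm{Gal}(F'/F)$ with values in $H(F')=H(L)$. The same cocycle defines a $G$-torsor $\mathcal F$ over $K[t^{\pm1}]$ with $\mathcal F_F\cong E_F$.

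Over $L$, the torsor $\mathcal F$ is induced from a Kummer covering by a homomorphism from a cyclic group of order $n$ to $G(L)$. After a further finite separable extension of $L$, the image lies in a split maximal torus. Since $\mathrm{Pic}(L[t^{\pm1}])=0$, we may thus assume that $\mathcal F_L$ is trivial.

We now glue $E|_D$ to $\mathcal F$. Let $\mathcal O(D')[t]\subseteq F$ be the ring of functions on $D'$ with at most a pole at $\infty$. Consider triples consisting of a finite projective $\mathcal O(D)$-module, a finite projective $\mathcal O(D')[t]$-module, and an isomorphism between them over $F$. All these modules are free, because the rings are principal ideal domains. The natural tensor functor from finite projective $K[t]$-modules to triples has the following properties.

- It is fully faithful, since $\mathcal O(D)\cap\mathcal O(D')[t]=K[t]$.
- It is essentially surjective. To see this, choose a basis of the second module, glue to a vector bundle on $\mathbb P^1$, and apply GAGA.
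- It preserves and reflects exactness, since $K[t]\to\mathcal O(D)\times\mathcal O(D')[t]$ is faithfully flat.

So $E|_D$ and $\mathcal F$ determine a $G$-torsor $\mathcal E$ on $\mathbb A^1_K$ with $\mathcal E|_D\cong E|_D$. Because $\mathcal F_L$ is trivial, $\mathcal E_L$ is the restriction of a torsor on $\mathbb P^1_L$, obtained by gluing $E|_{D_L}$ to the trivial bundle on $D'_L$. By Thm. 2.1, $\mathcal E_L$ is trivial. By [RR], $\mathcal E$ is therefore constant. Its fibre at $0$ is trivial, so $\mathcal E$ is trivial. ∎

**Theorem 6.3:**

*Let $X\subseteq\mathbb A^{d,an}$ be an open convex Reinhardt domain containing the origin, and assume that $p=0$ or $p\nmid w$. Then a $G$-bundle $E$ on $X$ whose fibre at the origin is trivial is trivial along the skeleton. In particular, $E$ is trivial if $K$ is spherically complete, if $G$ is semisimple and simply connected, or if $X=\mathbb A^{d,an}$.*

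Proof: Let $u\in\Delta$ be positive. Then $X$ contains a closed polydisc whose radii satisfy $\rho_i>u_i$. We show by induction on $d$, for all fields at once, that a bundle on this polydisc which is trivial at the origin is trivial at $\eta_u$.

Let $K'$ be the completion of $K(x_d)$ for the Gauss norm of radius $u_d$. By Prop. 6.2, applied to the last coordinate axis, $E$ is trivial at the $K'$-point $(0,\dots,0,x_d)$. Hence $E$ induces a bundle on a polydisc of dimension $d-1$ over $K'$ which is trivial at the origin. By induction this bundle is trivial at $\eta_{(u_1,\dots,u_{d-1})}$. The completed residue field of that point is $\mathcal H(\eta_u)$.

The last assertion follows from Thm. 5.3. ∎

**Corollary 6.4:**

*Let $K$ be a finite extension of $\mathbb Q_p$, and let $G$ be split, semisimple and simply connected with $p\nmid w$. Then every $G$-bundle on an open polydisc or on $\mathbb A^{d,an}$ over $K$ is trivial.*

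Proof: We have $H^1(K,G)=1$ by Kneser's theorem [Kne], so Thm. 6.3 applies. ∎

**Remarks:**

1\. In Thm. 5.3, triviality at one rational point would not suffice. If $p\ne2$, the quaternion algebra $(x_1,x_2)$ gives a $PGL_2$-bundle on $|x_1|=|x_2|=1$ which is trivial at $(1,1)$ but not at the Gauss point. By [Laz], spherical completeness cannot be omitted from Thm. 5.3.iii, even for line bundles on the open disc.

2\. Some restriction on $p$ is needed in Thm. 6.3. If $K$ has characteristic $p$, the Weyl algebra over its centre gives a $PGL_p$-bundle on $\mathbb A^{2,an}$. It is trivial at the origin, but at $\eta_{(1,1)}$ it is a division algebra. We do not claim that the condition $p\nmid w$ is optimal.

3\. Let $\mathbb G_m^{d,an}/\Pi$ be a totally degenerate abelian variety. By Thm. 5.3.iv, every Zariski locally trivial $G$-bundle on it becomes trivial on $\mathbb G_m^{d,an}$. Such a bundle is therefore given by a factor of automorphy $\Pi\to G(\mathcal O(\mathbb G_m^{d,an}))$.

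4\. Our arguments do not cover nonsplit groups or domains in singular toric varieties.
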